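# Schrödinger asymptotics in all regimes with critical potentials and arbitrary threshold states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation on asymptotically conic manifolds of any dimension, with inverse-square electric potentials and scaling-critical transversal magnetic potentials. Zero-energy resonances and eigenvalues are allowed. We give a necessary and sufficient condition for all solutions with Schwartz data to have the complete spacetime asymptotics of Looi and Sussman. The generalization they conjectured is false in every dimension, and we identify all the exceptions in this class. When the obstruction is a logarithmic threshold state, we still obtain expansions to all orders in all regimes, with a continuum of exponents.

## 1. Introduction

### 1.1. Previous results

Looi and Sussman [LS, Theorem 1] proved that solutions with Schwartz data are of *exponential-polyhomogeneous type* on a compactification $M$ of spacetime. This gives complete, mutually compatible expansions in the regimes $r=O(1)$, $r\sim t^{1/2}$, $r\sim t$ and $r\gg t$. They assume:

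- $d=3$, $V=O(r^{-3})$ and $|A|=O(r^{-2})$;
- zero is neither an eigenvalue nor a resonance;
- polynomial high-energy resolvent estimates.

They note that $d>3$ is accessible through [S]. They conjecture that the theorem holds for all $d\ne2$, $V=O(r^{-2})$ and $|A|=O(r^{-1})$, "regardless of whether or not there is a zero energy resonance or bound state."

Oh, Pasqualotto and Tang [OPT] have since obtained leading-order global asymptotics for time-dependent coefficients, again with $d=3$ and a regular threshold. Guillarmou, Hassell and Sikora [GHS] describe the low-energy spectral measure for inverse-square potentials with a regular threshold.

For singular thresholds there are expansions in spatially weighted or localized spaces [JK, J, Mu, W, MS, CD]. These do not reach $r\gtrsim t^{1/2}$. Guillarmou and Hassell [GH] treat several singular cases globally in space, for $V=O(r^{-3})$ and negative energies. Inverse logarithms in dimensions two and four are classical [J, Mu], and [GH] observes that a state decaying like $r^{-d/2}$ destroys polyhomogeneity of the resolvent. So the existence of an obstruction is implicit in those works.

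The new results here are the all-order spacetime expansion for an arbitrary threshold, and the exact criterion for polyhomogeneity.

### 1.2. Setting

Let $X$ be a compact connected manifold of dimension $d\ge1$ with boundary $Y$. Let $\rho=1/r\le1$ be a boundary defining function, and put $\mathcal S=\bigcap_k\rho^kC^\infty(X)$. Let $\mathbf g$ be a metric on $X^\circ$ which in a collar has the form
$$\mathbf g=dr^2+r^2\mathbf h(\rho),$$
with $\mathbf h$ a smooth family of metrics on $Y$. Every scattering metric, in particular every metric in [LS], can be put in this form. One solves the noncharacteristic problem $|\mathrm d(r+\varphi)|_{\mathbf g}=1$, $\varphi|_Y=0$; cf. [JS].

Let $V\in\rho^2C^\infty(X)$ be real, let $A$ be a real one-form smooth up to $Y$, and set
$$P=(\mathrm d+iA)^*(\mathrm d+iA)+V .$$
Thus $|A|_{\mathbf g}=O(r^{-1})$, with radial component $O(r^{-2})$. This class contains the operators of [LS]. We do not treat radial components of size $r^{-1}$. Our time convention differs from that of [LS] by complex conjugation.

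After a gauge transformation smooth on $X$, the form $A$ has no $d\rho$ component in the collar. Choose a positive $\omega\in r^{(d-1)/2}C^\infty(X)$ with $d\mathrm{vol}_{\mathbf g}=\omega^2dr\,d\mathrm{vol}_{\mathbf h(0)}$ there. Then
$$\omega P\omega^{-1}=-\partial_r^2+r^{-2}\big(L(\rho)-\tfrac14\big),\tag{1}$$
where $L(\rho)$ is a smooth family of self-adjoint elliptic operators on $Y$, and
$$L:=L(0)=(\mathrm d+iA|_Y)^*(\mathrm d+iA|_Y)+(r^2V)|_Y+\tfrac14(d-2)^2 .$$

**Definition.** A *logarithmic state* is a solution of $P\psi=0$ such that, for some nonzero $e\in C^\infty(Y)$,
$$\psi=r^{-d/2}(e+o(1))\qquad\text{or}\qquad\psi=r^{1-d/2}\log r\,(e+o(1)).$$
The first alternative forces $Le=e$, and the second forces $Le=0$.

For real $\sigma\neq0$ let $R(\sigma)=\lim_{\epsilon\downarrow0}(P-(\sigma+i\epsilon)^2)^{-1}$. We consider the following condition, which holds for instance when $\mathbf g$ is nontrapping [V].

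**(H)** For each $\chi_0\in C_c^\infty(X^\circ)$ there are $C,N$ with $\|\chi_0R(\sigma)\chi_0\|_{L^2\to L^2}\le C\sigma^N$ for $\sigma\ge1$.

Put $\tau=t/r^2$ and $y=r/t$, and write $\theta$ for a point of $Y$. The part $t\ge1$ of the manifold with corners $M$ of [LS] is covered by three charts:

| Region | Coordinates | Faces |
|---|---|---|
| $r^2\le Ct$ | $(1/\tau,x)$, $x\in X$ | kf $=\{1/\tau=0\}$, parF $=\{\rho=0\}$ |
| $t\le Cr^2,\ r\le Ct$ | $(y,\tau,\theta)$ | parF $=\{y=0\}$, dilF $=\{\tau=0\}$ |
| $t\le Cr$ | $(1/t,1/y,\theta)$ | dilF $=\{1/t=0\}$, nf $=\{1/y=0\}$ |

Bounded times need no discussion, because $e^{-itP}f\in C^\infty(\mathbb R;\mathcal S)$ for $f\in\mathcal S$.

*Polyhomogeneous* (phg) functions have joint expansions in powers of the defining functions and nonnegative integer powers of their logarithms [M1]. Exponents are real unless stated otherwise. A bound is *conormal* if it is stable under vector fields tangent to the faces.

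A function is of *exponential-polyhomogeneous type* if it is a finite sum $\sum e^{i\Theta_n}a_n$ with $\Theta_n,a_n$ phg. As in [LS, Appendix B], the phases are real-valued with real exponents. We allow complex exponents in these amplitudes $a_n$.

### 1.3. Results

**Theorem 1.** *The following are equivalent.*

**(a)** *For every $f\in\mathcal S$ there are finitely many eigenfunctions $\varphi_n\in\mathcal S$, with eigenvalues $E_n<0$, and a phg function $a$ on $M$, such that*
$$e^{-itP}f=\sum_ne^{-itE_n}\varphi_n+e^{ir^2/4t}a\qquad(t\ge1).$$

**(b)** *Condition* (H) *holds, $L\ge0$, and $P$ has no logarithmic state.*

*In this case $t^{d/2}a$ is smooth at* dilF, *and $a$ vanishes to infinite order at* nf. *If $L\not\ge0$, or if $P$ has a logarithmic state, then some solution with Schwartz data is not even of exponential-polyhomogeneous type.*

Thus zero eigenvalues and all non-logarithmic resonances are allowed, in any combination and with any multiplicity. Zero-energy eigenfunctions are part of $a$.

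**Corollary.** *Consider $\mathbb R^d$ with $V=O(r^{-3})$ and $|A|=O(r^{-2})$.*

- *If $d\notin\{2,4\}$, then* (a) *always holds.*
- *If $d=4$, it holds exactly when zero is not a resonance.*
- *If $d=2$, it holds exactly when there is an s-wave resonance and no p-wave resonance.*

Indeed, $\sqrt L$ has spectrum $\frac{d-2}2+\mathbb N_0$ for $d\ge2$, and $\sqrt L=\frac12$ for $d=1$. For $d=2$, §4.1 shows that there is either a zero-energy solution asymptotic to $1$ or one asymptotic to $\log r$, but not both.

The conjecture of [LS] fails on every $\mathbb R^d$, because $\langle x\rangle^{-d/2}$ is a logarithmic state for
$$A=0,\qquad V=\tfrac{d(4-d)}4\langle x\rangle^{-2}-\tfrac{d(d+4)}4\langle x\rangle^{-4}.$$

To describe the logarithmic cases we use a variant of Schulze's continuous asymptotics. Say that $F$ has a *continuous expansion in $\varsigma$* if for every $N$ it can be written as
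$$F=F^0+\int_0^S\varsigma^sF_s\,ds+\varsigma^NF^1.\tag{2}$$
Here $S<\infty$, $F^0$ is phg, $F_s$ is a smooth family of phg functions with fixed index sets, and $F^1$ is conormally bounded. Where $F$ is said to be smooth or rapidly decreasing at a face, the same is required of $F^0,F_s,F^1$. The integral has an asymptotic series in $1/\log\varsigma$, but unlike that series, (2) is accurate to every power of $\varsigma$.

**Theorem 2.** *Let $L\ge0$ and $f\in\mathcal S$. Assume either* (H), *or that $f\in\vartheta(P)\mathcal S$ for some $\vartheta\in C_c^\infty(\mathbb R)$. Then $P$ has finitely many negative eigenvalues $E$, with eigenprojections $\Pi_E$, and for $t>0$*
$$\omega\Big(e^{-itP}f-\sum_{E<0}e^{-itE}\Pi_Ef\Big)=F(\tau,x)+t^{-1/2}e^{ir^2/4t}G(y,\tau,\theta).\tag{3}$$
*The last term is supported in the collar, and:*

1. *$F$, defined on $[0,\infty]_\tau\times X$, is smooth at $\tau=0$, and $\partial_\tau^kF(0,\cdot)\in\mathcal S$ for all $k$.*
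2. *$G$, defined on $[0,\infty]_y\times[0,\infty)_\tau\times Y$, is smooth at $\tau=0$, vanishes for $\tau\ge1$, and decreases rapidly as $y\to\infty$.*
3. *$F$ has a continuous expansion in $(t+r^2)^{-1/2}$, and $G$ has one in $y$.*
4. *If there is no logarithmic state, then $F$ and $G$ are phg.*

## 2. Conventions and standard facts

From now on all functions are multiplied by $\omega$, so $P$ is given by (1) in the collar. Inner products are linear in the first slot. Fix $\chi\in C^\infty(\mathbb R;[0,1])$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Fix a cutoff $\eta(\rho)$, supported in the collar and equal to $1$ near $Y$. The letter $\nu$ denotes a square root of an eigenvalue of $L$, with $\operatorname{Re}\nu\ge0$. Put
$$Q_\sigma=r^2e^{-i\sigma r}(P-\sigma^2)e^{i\sigma r}.$$
For $\sigma>0$ let $z=\sigma r$, $\zeta=1/z$ and $\Lambda=L(\sigma\zeta)-\frac14$. In the collar,
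$$Q_\sigma=-z^2(\partial_z^2+2i\partial_z)+\Lambda=2i\partial_\zeta-\zeta\partial_\zeta(\zeta\partial_\zeta+1)+\Lambda.\tag{4}$$
Statements for $-\sigma$ follow by replacing $i$ with $-i$. We use three standard facts.

**(F1) Scattering theory** ([M2], [V, Theorem 1.1]). The operator $P$ is self-adjoint with essential spectrum $[0,\infty)$, and its negative-energy eigenfunctions lie in $\mathcal S$. The operators $e^{-itP}$ and $\vartheta(P)$, for $\vartheta\in C_c^\infty$, preserve $\mathcal S$. The limit $R(\sigma):\rho L^2\to\rho^{-1}L^2$ exists locally uniformly in $\sigma\ne0$. For such $\sigma$, $Q_\sigma$ is a bijection of $C^\infty(X)$, and
$$R(\sigma)f=e^{i\sigma r}Q_\sigma^{-1}(r^2e^{-i\sigma r}f),\qquad f\in\mathcal S.$$
(The solution in [V] is conormal, and (4) upgrades it to a smooth one.)

**(F2) Elliptic b-theory** ([M1, Chapters 5–6]). Define $H_b^k$ using $r\partial_r$, $\partial_\theta$ and the measure $r^{-1}dr\,d\theta$. If $\gamma\ne\pm\operatorname{Re}\nu$ for all $\nu$, then
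$$P:r^{1/2+\gamma}H_b^2\to r^{-3/2+\gamma}H_b^0$$
is Fredholm. Its range is the annihilator of the kernel at weight $-\gamma$. Its index jumps by the number of indicial roots $\pm\nu$ crossed, counted with multiplicity. A polynomially bounded solution of an elliptic b-equation with phg right side is phg. Its leading term either comes from the right side or solves the indicial equation.

**(F3) Fourier transforms** (cf. [LS, §3.1]). Let $h(z)$ have compact support in $[0,\infty)$ and values in a Fréchet space. Suppose $h$ is phg at $0$ with exponents $>-2$. Then
$$(1+\tau)^{s/2}\int_0^\infty e^{-i\tau z^2}z^sh(z)\,z\,dz$$
is phg on $[0,\infty]_\tau$ with index set independent of $s$, and it is smooth at $\tau=0$ and in $s\ge0$. If $h$ is instead conormally $O(z^N)$, $N>-2$, the integral with $s=0$ is a symbol of order $-1-N/2$. The first statement follows from the second and from
$$\int_0^\infty e^{-i\tau z^2}z^{\alpha-1}\chi(z)\,dz=\tfrac12\Gamma(\alpha/2)(i\tau)^{-\alpha/2}+O(\tau^{-\infty}),\qquad\alpha>0,\tag{5}$$
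whose remainder is entire in $\alpha$.

## 3. Polynomial resolvent bounds

This section makes no assumption on $L$ or on the threshold.

**Lemma 3.** *For each $k$ there are $Z_k,N,C$ with the following property. If $\sigma>0$ and $v\in C^\infty(X)$ is supported in $\{r\ge Z_k,\ z\ge Z_k\}$, then*
$$\|v\|_{C^k_{\zeta,\theta}}\le C\langle\sigma\rangle^N\|Q_\sigma v\|_{C^N_{\zeta,\theta}}.$$

*Proof.* Let $g=Q_\sigma v$ and $\mathsf D=(L+C_0)^{1/2}\ge1$. Primes denote $\partial_z$, and norms are in $L^2(dz\,d\theta)$. Since $v=O(1)$ and $v'=O(z^{-2})$, no boundary terms arise below.

*Step 1.* We use a stationary form of the $r^p$ multiplier of [DR]. Pair the equation $-v''-2iv'+z^{-2}\Lambda v=z^{-2}g$ with $2zv'$ and take real parts:
$$\|v'\|^2+\int z^{-2}\langle(\Lambda-z\Lambda')v,v\rangle_Y\,dz=2\operatorname{Re}\langle g/z,v'\rangle.\tag{6}$$
For large $r$ we have $\Lambda-z\Lambda'\ge\frac12\mathsf D^2-C$. Pairing instead with $v/z$ and taking imaginary parts gives
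$$\|v/z\|^2=-\operatorname{Im}\langle v'+g/z,\ v/z^2\rangle.$$
Hence $\|v/z\|\le Z_k^{-1}(\|v'\|+\|g/z\|)$. For large $Z_k$ we conclude that $\|v'\|+\|\mathsf Dv/z\|\le C\|g/z\|$.

Apply this to $\mathsf D^mv$. The commutator $[L(\rho)-L,\mathsf D^m]$ has order $m+1$ and size $O(\rho)$. It is absorbed once $Z_k$ is large in terms of $m$, so
$$\|\mathsf D^mv'\|\le C\|\mathsf D^mg/z\|.$$

*Step 2.* By Cauchy–Schwarz, $v=O(z^{1/2})$ in $H^m(Y)$. Put $h=z^{-2}(\Lambda v-g)$. Then $v''+2iv'=h$, so
$$v^{(j+1)}(z)=-\int_z^\infty e^{2i(z_1-z)}h^{(j)}(z_1)\,dz_1.$$
If $v^{(l)}=O(z^{1/2-l})$ for $l\le j$, then $h^{(j)}=O(z^{-3/2-j})$, and so $v^{(j+1)}=O(z^{-1/2-j})$. Each such step loses two angular derivatives. Thus $v$ is conormally $O(\zeta^{-1/2})$, to any prescribed finite order if $m$ is large.

Now (4) expresses $\partial_\zeta v$ through $g$ and conormal derivatives of $v$. By induction, $\partial_\zeta^jv$ is conormally $O(\langle\sigma\rangle^j\zeta^{-1/2})$. Integrating once from $\zeta=1$ removes the factor $\zeta^{-1/2}$. All these bounds are linear in finitely many seminorms of $g$. ∎

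**Proposition 4.** *For all $j,k$ and $\sigma_1>0$ there are $C,N$ such that*
$$\|\partial_\sigma^jQ_\sigma^{-1}g\|_{C^k(X)}\le C(|\sigma|+|\sigma|^{-1})^N\|g\|_{C^N(X)},\qquad0<|\sigma|\le\sigma_1.$$
*Under* (H) *this holds for all real $\sigma\ne0$.*

*Proof.* Since $Q_\sigma$ is polynomial in $\sigma$, the resolvent identity reduces the claim to $j=0$. Take $\sigma>0$ and put $r_k=Z_k\max(1,1/\sigma)$. Apply Lemma 3 to $(1-\chi(r/r_k))v$, and use interior elliptic estimates on $r\le2r_k$. This gives
$$\|v\|_{C^k}\le C(\sigma+\sigma^{-1})^N\Big(\sup_{r\le3r_k}|v|+\|Q_\sigma v\|_{C^N}\Big).\tag{7}$$
It remains to bound the supremum.

*Energies bounded away from zero.* Let $\phi$ be smooth and supported in a fixed compact subset of $X^\circ$. By (F1) or (H), together with elliptic regularity and (7) for $-\sigma$,
$$\sup_X|R(-\sigma)\phi|\le C\langle\sigma\rangle^N\|\phi\|_{H^N}.$$
Green's formula gives
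$$\langle e^{i\sigma r}v,\phi\rangle=\langle e^{i\sigma r}r^{-2}Q_\sigma v,\ R(-\sigma)\phi\rangle,$$
since the boundary term is $O(r^{-2})$. This bounds $e^{i\sigma r}v$ polynomially in $H^{-N}_{\rm loc}$. Elliptic regularity then bounds the supremum in (7).

*Low energies.* We use a rescaling argument of the kind familiar from gluing constructions. If the bound fails, there are $\sigma_n\to0$ and $v_n\in C^\infty(X)$ with
$$\sup|v_n|=1,\qquad\|Q_{\sigma_n}v_n\|_{C^n}\le\sigma_n^n.$$
Green's formula gives
$$\sigma_n\|v_n|_Y\|_{L^2}^2=|\operatorname{Im}\langle r^{-2}Q_{\sigma_n}v_n,v_n\rangle|=O(\sigma_n^\infty).$$

By (F2), the spaces $\{\psi:P\psi=0,\ \psi=O(r^{-\gamma})\}$ are finite dimensional, so they stabilize as $\gamma\to\infty$. Fix $\gamma>0$ so large that this space lies in $\mathcal S$, with $\gamma+\frac12\ne\nu$ for all $\nu$.

Let $m_n$ be the maximum of $r^\gamma|v_n|$ on $\{\sigma_nr\le3Z_1\}$, attained at $x_n$. By (7), $m_n\ge c\sigma_n^N$. Divide $v_n$ by $m_n$. Then $Q_{\sigma_n}v_n$ and $\|v_n|_Y\|_{L^2}$ are still $O(\sigma_n^\infty)$. Elliptic estimates in $(z,\theta)$ and Lemma 3 show that $\sigma_n^{-\gamma}v_n$ is bounded in $C^1_{\zeta,\theta}$ on $z\ge2Z_1$. In particular $u_n=e^{i\sigma_nr}v_n$ satisfies
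$$|u_n|\le C\min(r,1/\sigma_n)^{-\gamma}.$$
After passing to a subsequence, one of three cases occurs.

1. *The sequence $r(x_n)$ is bounded.* Then $u_n$ converges locally to a nonzero $\psi\in\ker P\cap\mathcal S$. But $\sigma_n^2\langle u_n,\psi\rangle=-\langle(P-\sigma_n^2)u_n,\psi\rangle=O(\sigma_n^\infty)$. Dominated convergence gives $\psi=0$.

2. *We have $r(x_n)\to\infty$ and $\sigma_nr(x_n)\to0$.* Then $r(x_n)^\gamma u_n(r(x_n)\,\cdot)$ converges to a nonzero solution $U$ of $(-\partial_r^2+r^{-2}(L-\frac14))U=0$ on $(0,\infty)\times Y$, with $|U|\le r^{-\gamma}$. Each mode of $U$ is a combination of $r^{1/2\pm\nu}$, or of $r^{1/2}$ and $r^{1/2}\log r$. The bound forces every mode to vanish.

3. *We have $\sigma_nr(x_n)\to z_0>0$.* Then $\sigma_n^{-\gamma}u_n(\cdot/\sigma_n)$ converges to a nonzero solution $U$ of $(-\partial_z^2+z^{-2}(L-\frac14)-1)U=0$. The $C^1_{\zeta,\theta}$ bound and the smallness of $v_n|_Y$ give $U\to0$ as $z\to\infty$. Each mode is $\sqrt z$ times a Bessel function and tends to zero, so it vanishes.

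Each case is a contradiction. ∎

## 4. The resolvent at low energy

In this section $L\ge0$ and $\sigma>0$ is small.

### 4.1. Threshold states

Let $\mathcal P^b(X)$ be the space of phg functions whose terms $r^{1/2-\lambda}\log^kr$ all have $\lambda\ge b$. The space $\mathcal N=\ker P\cap\mathcal P^0(X)$ is finite dimensional. We claim that, for some $\delta>0$, it has a basis
$$\psi_i=\eta\,p_i(r)e_i+\tilde\psi_i,\qquad\tilde\psi_i\in\mathcal P^{\mu_i+2\delta}(X),\quad0\le\mu_i\le1,\quad Le_i=\mu_i^2e_i,$$
with the following properties. The constants $\beta_i$ below are real.

- The $L^2$ elements are orthonormal. For them we put $\mu_i=1$ and $e_i=0$.
- For the other elements the $e_i$ are orthonormal. Either $p_i=r^{1/2-\mu_i}$, or $\mu_i=0$ and $p_i=r^{1/2}(\log r+\beta_i)$.
- The non-$L^2$ elements with $\mu_i=1$ are orthogonal to the $L^2$ elements, and among themselves satisfy
$$\int_{r<T}\psi_i\bar\psi_j=\delta_{ij}(\log T+\beta_i)+O(T^{-\delta}).$$

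To see this, filter $\mathcal N$ by decay. For $0<\nu\le1$, the leading coefficients of the solutions of size $r^{1/2-\nu}$ form a subspace of $\ker(L-\nu^2)$, in which we choose an orthonormal basis. For $\nu=1$, also subtract the projection onto the $L^2$ kernel; the pairings involved converge. Then unitarily diagonalize the Hermitian finite part of $\int_{r<T}\psi_i\bar\psi_j$.

For $\nu=0$, the leading terms $r^{1/2}(a\log r+b)$ give a subspace $\Gamma$ of pairs $(a,b)\in(\ker L)^2$. Green's formula gives $\langle a,b'\rangle=\langle b,a'\rangle$ on $\Gamma$. The indices in (F2) at $\gamma=\pm\epsilon$ are $\pm\dim\Gamma$, and they differ by $2\dim\ker L$. So $\dim\Gamma=\dim\ker L$. It follows that
$$\Gamma=\{(a,Ba+b):a\in K,\ b\in\ker L\ominus K\}$$
for some subspace $K\subset\ker L$ and a Hermitian operator $B$ on $K$. Diagonalizing $B$ proves the claim.

Call the index $i$ *logarithmic* if $p_i$ contains a logarithm, or if $\mu_i=1$ and $e_i\neq0$. Such indices exist exactly when $P$ has a logarithmic state.

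Shrink $\delta$ so that $2\delta$ is smaller than $1$, than every positive $\nu$, and than every positive $1-\mu_i$. Choose $\phi_j\in C_c^\infty(X^\circ)$ with $\langle\phi_j,\psi_i\rangle=\delta_{ij}$. If $0<b\le2\delta$ and $h\in r^{-2}\mathcal P^b(X)$, then (F2) with $\gamma=-b/2$ gives a solution of
$$Pw=h-\sum_j\langle h,\psi_j\rangle\phi_j,\qquad w\in\mathcal P^b(X).\tag{8}$$

### 4.2. Solving modulo the functions $\phi_j$

Let $Q_{\rm tf}$ be the operator (4) with $\Lambda=L-\frac14$. Let $\mathcal T^c$ consist of the functions on $[0,\infty]_z\times Y$ that are smooth in $\zeta$ at $z=\infty$, and phg at $z=0$ with exponents $\ge c+\frac12$.

**Lemma 5.** *For $c\le0$, the map $Q_{\rm tf}:\mathcal T^c\to\mathcal T^c$ is onto.*

*Proof.* We first solve $Q_{\rm tf}w=g$ in formal series at both ends. At $z=0$ the indicial operator on $z^{1/2+\lambda}$ is $L-\lambda^2$, and its roots only introduce logarithms. At $\zeta=0$ we use (4) recursively. By Borel's lemma, we may now assume that $g$ vanishes to infinite order at both ends.

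Expand $g$ in eigenfunctions of $L$. For each mode $g_\nu$, variation of parameters gives a solution $w_\nu$ such that, up to rapidly vanishing terms, $e^{iz}w_\nu$ is a multiple of $\sqrt zJ_\nu$ at $0$ and of $\sqrt zH_\nu^{(1)}$ at $\infty$. Thus $w_\nu\in\mathcal T^0$.

For $\nu\ge1$, identity (6) holds on the whole half-line, with $\Lambda=\nu^2-\frac14>0$. It gives $\|w_\nu'\|\le2\|g_\nu/z\|$. So the sum $w$ of all modes converges, and it is $O(z^{1/2})$ in every $H^m(Y)$. Step 2 of Lemma 3, applied to finite sums of modes, gives convergence in $C^\infty([0,1]_\zeta\times Y)$. At $z=0$, b-regularity shows that $w$ is phg, with exponents $\ge\frac12$. ∎

Let $X_{\rm res}$ be the blow-up of $[0,\sigma_0)\times X$ at $\{0\}\times Y$. It has two charts:

- $(z,x)$, with faces zf $=\{z=0\}$ and tf $=\{\rho=0\}$;
- $(\sigma,\zeta,\theta)$, with faces tf $=\{\sigma=0\}$ and bf $=\{\zeta=0\}$.

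Let $\mathcal P^{a,b}$ consist of the phg functions on $X_{\rm res}$ that are smooth at bf, with exponents $\ge a$ at zf and $\ge b-\frac12$ at tf. By (4), $Q_\sigma$ preserves these spaces. The space $\mathcal P^{\infty,\infty}$ consists of the smooth functions on $[0,\sigma_0)\times X$ that vanish to infinite order at $\sigma=0$. Write $\equiv$ for equality modulo $e^{i\sigma r}r^{-2}\mathcal P^{\infty,\infty}$.

The next lemma adapts the two-face iteration of [Hi, S] to allow a cokernel.

**Lemma 6.** *Let $g\in\mathcal P^{a,a+2\delta}$. There are $w\in\mathcal P^{a,a+2\delta}$ and phg functions $c_j(\sigma)$, with exponents $\ge a$, such that*
$$(P-\sigma^2)e^{i\sigma r}w\equiv e^{i\sigma r}r^{-2}g-\sum_jc_j\phi_j .$$

*Proof.* Consider the terms $\sigma^\alpha(\log\sigma)^kg_{\alpha k}(x)$ of $g$ at zf with $a\le\alpha\le a+\delta$. Here $g_{\alpha k}\in\mathcal P^b(X)$, where $b=a+2\delta-\alpha\in[\delta,2\delta]$. Solve (8) with $h=r^{-2}g_{\alpha k}$, obtaining $w_{\alpha k}$. Add $\chi(z)\sigma^\alpha(\log\sigma)^kw_{\alpha k}$ to $w$, and add $\sigma^\alpha(\log\sigma)^k\langle h,\psi_j\rangle$ to $c_j$. The operator $Q_\sigma-r^2P$ gains one order at zf, so the new error lies in $\mathcal P^{a+\delta,a+2\delta}$.

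Next consider the terms $\sigma^{\beta-1/2}(\log\sigma)^k\hat g_{\beta k}(z,\theta)$ of this error at tf with $a+2\delta\le\beta\le a+3\delta$. Here $\hat g_{\beta k}\in\mathcal T^{a+\delta-\beta}$. By Lemma 5, solve $Q_{\rm tf}\hat w_{\beta k}=\hat g_{\beta k}$ in the same space. Add
$$\eta\,\sigma^{\beta-1/2}(\log\sigma)^k\hat w_{\beta k}\in\mathcal P^{a+\delta,\beta}$$
to $w$. The operator $Q_\sigma\eta-\eta Q_{\rm tf}$ gains one order at tf, so the error now lies in $\mathcal P^{a+\delta,a+3\delta}$.

We have replaced $a$ by $a+\delta$. Iterate and sum asymptotically. The orders tend to infinity at both faces, so the sums are phg. ∎

### 4.3. The finite-dimensional problem

Let $\mathcal H_\nu$ be the multiple of $\sqrt zH^{(1)}_\nu(z)$ normalized as follows at $z=0$:
$$\begin{aligned}
\mathcal H_0&=z^{1/2}\big(\log z+\kappa_0+O(z^2\log z)\big),\\
\mathcal H_\nu&=z^{1/2-\nu}(1+O(z^2))+\kappa_\nu z^{1/2+\nu}(1+O(z^2))\qquad(0<\nu<1),\\
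\mathcal H_1&=z^{-1/2}\big(1+O(z^2\log z)\big).
\end{aligned}$$
For $0<\nu<1$ we have $\kappa_\nu=-e^{-i\pi\nu}4^{-\nu}\Gamma(1-\nu)/\Gamma(1+\nu)\ne0$. Put
$$H_i(r)=\sigma^{\mu_i-1/2}\mathcal H_{\mu_i}(\sigma r),\qquad U_i^0=\eta H_ie_i+\chi(\sigma r)\tilde\psi_i .$$

We claim that $Q_\sigma(e^{-i\sigma r}U_i^0)\in\mathcal P^{\mu_i,\mu_i+2\delta}$. At tf this holds because $Q_{\rm tf}$ annihilates $e^{-iz}\mathcal H_{\mu_i}e_i$. At zf it is immediate if $\mu_i=0$. If $\mu_i>0$, it follows from $U_i^0=\psi_i+O(\sigma^{\mu_i})$ on compact sets.

Lemma 6 therefore gives functions $U_i$ and a phg square matrix $\mathsf M(\sigma)$ with
$$U_i-U_i^0\in e^{i\sigma r}\mathcal P^{\mu_i,\mu_i+2\delta},\qquad(P-\sigma^2)U_i\equiv\sum_j\mathsf M_{ji}\phi_j.\tag{9}$$

**Lemma 7.** *We have*
$$\mathsf M_{ji}=\sigma^{\mu_i+\mu_j}(q_i\delta_{ij}+\mathsf E_{ji}),$$
*where $\mathsf E$ is phg and $O(\sigma^\delta)$. If $i$ is logarithmic, then $q_i=\log\sigma+\mathrm{const}$. Otherwise $q_i$ is a nonzero constant, equal to $-1$ if $\psi_i\in L^2$.*

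*Proof.* Pair (9) with $\chi(\sigma r)\psi_j$. This gives
$$\mathsf M_{ji}=\langle U_i,\mathsf T\psi_j\rangle+O(\sigma^\infty),\qquad\mathsf T=-2\sigma\chi'(\sigma r)\partial_r-\sigma^2(\chi''+\chi)(\sigma r).$$
Let $\lesssim$ denote a bound on $r\le2/\sigma$, up to constants and powers of $|\log\sigma|$. Then
$$|\mathsf T\psi_j|\lesssim\sigma^2r^{1/2-\mu_j},\qquad|H_i|\lesssim r^{1/2-\mu_i},\qquad|U_i-U_i^0|\lesssim\sigma^{\mu_i}r^{1/2-2\delta}.$$
Also $\sigma^2\int_1^{2/\sigma}r^{1-p}\,dr\lesssim\sigma^p$ for $p\le2$. So replacing $U_i$ by $U_i^0$ costs $O(\sigma^{\mu_i+\mu_j+\delta})$.

*Case $\mu_i+\mu_j<2$.* By the choice of $\delta$, we have $\mu_i+\mu_j+2\delta<2$. The terms containing $\tilde\psi_i$ or $\tilde\psi_j$ are therefore $O(\sigma^{\mu_i+\mu_j+\delta})$. So is the contribution of any region of bounded $r$. Hence
$$\mathsf M_{ji}=\langle e_i,e_j\rangle\int_0^\infty H_i\,\mathsf Tp_j\,dr+O(\sigma^{\mu_i+\mu_j+\delta}).$$
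The main term vanishes unless $i=j$. In that case
$$\mathsf Tp_i=\big(-\partial_r^2+(\mu_i^2-\tfrac14)r^{-2}-\sigma^2\big)\big(\chi(\sigma r)p_i\big),$$
and the operator on the right annihilates $H_i$. By Green's formula the integral equals $\lim_{r\to0}(H_ip_i'-H_i'p_i)$. This limit is:

- $-2\mu_i\kappa_{\mu_i}\sigma^{2\mu_i}$ if $0<\mu_i<1$;
- $-1$ if $p_i=r^{1/2}$;
- $\log\sigma+\kappa_0-\beta_i$ if $p_i=r^{1/2}(\log r+\beta_i)$.

*Case $\mu_i=\mu_j=1$.* On $z\le1$ we have $\mathsf T=-\sigma^2$ and
$$U_i^0=\psi_i+\eta(H_i-r^{-1/2})e_i,\qquad H_i-r^{-1/2}=O(\sigma r^{1/2}).$$
In the contribution of $H_i-r^{-1/2}$, and in the region $1\le z\le2$, we may drop $\tilde\psi_i$, $\tilde\psi_j$ and $\eta$ at a cost $O(\sigma^{2+\delta})$. Rescaling these two integrals gives
$$\mathsf M_{ji}=-\sigma^2\int_{r<1/\sigma}\psi_i\bar\psi_j+c\,\sigma^2\langle e_i,e_j\rangle+O(\sigma^{2+\delta}),$$
with $c$ independent of $i,j,\sigma$. The normalizations in §4.1 finish the proof. ∎

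Now let $f\in\mathcal S$. Lemma 6 gives $U_f\in e^{i\sigma r}\mathcal P^{0,2\delta}$ with $(P-\sigma^2)U_f\equiv f-\sum c_j\phi_j$. Pairing with $\chi(\sigma r)\psi_j$ as above shows that $c_j=\langle f,\psi_j\rangle+O(\sigma^\delta)$. For $f=\phi_j$ we may take $U_f=0$ and $c_k=\delta_{jk}$. Let $\mathsf q=\operatorname{diag}(q_i)$.

**Proposition 8.** *Modulo $e^{i\sigma r}\mathcal P^{\infty,\infty}$,*
$$R(\sigma)f=U_f+\sum_{i,j}\sigma^{-\mu_i-\mu_j}\,U_i\,[(\mathsf q+\mathsf E)^{-1}]_{ij}\,c_j.\tag{10}$$
*The function $e^{-i\sigma r}R(\sigma)f$ on $X_{\rm res}$ is smooth at* bf *and has a continuous expansion in $\sigma$. It is phg if there is no logarithmic state.*

*Proof.* By Lemma 7, $\mathsf M$ is invertible for small $\sigma$, and its inverse satisfies polynomial conormal bounds. So the right side $U$ of (10) satisfies $(P-\sigma^2)U\equiv f$. By Proposition 4, $Q_\sigma^{-1}$ preserves $\mathcal P^{\infty,\infty}$. Uniqueness in (F1) now gives (10).

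Expand $(\mathsf q+\mathsf E)^{-1}$ in a Neumann series. Up to a conormal remainder of arbitrarily high order, $e^{-i\sigma r}U$ becomes a finite sum of terms, each a phg function times a product of factors $1/q_i$. If no index is logarithmic, these factors are constants, which proves polyhomogeneity.

In general, for small $\sigma$,
$$(\log\sigma+c)^{-1}=-\int_0^\infty\sigma^se^{cs}\,ds.$$
A product of one or more such factors is therefore $\int_0^\infty\sigma^sm(s)\,ds$, where $m$ is a convolution of exponentials. The part $s\ge S$ is conormally $O(\sigma^S)$. This gives (2). ∎

We record one consequence of (10). The terms just described all have exponents $>-2$ at zf, apart from the contribution
$$\sigma^{-2}\sum_{\mu_i=1}q_i^{-1}\langle f,\psi_i\rangle\psi_i\tag{11}$$
to $R(\sigma)f$. For $R(-\sigma)f$, the construction uses $\overline{\mathcal H_\nu}$, and $q_i$ is replaced by $\bar q_i$.

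## 5. Proof of Theorem 2

**Negative eigenvalues.** For small $\rho$ we have $L(\rho)\ge L/2-C\rho$. Use Neumann bracketing at a large radius. The compact part contributes finitely many negative eigenvalues. The exterior part is bounded below by the direct sum of the operators
$$-\partial_r^2+r^{-2}\big(\nu^2/2-\tfrac14-C/r\big).$$
All but finitely many of these are nonnegative. The others are nonoscillatory, by the Hardy inequality $-\partial_r^2\ge(2r)^{-2}+(2r\log r)^{-2}$ on $C_c^\infty(1,\infty)$. So $P$ has finitely many negative eigenvalues.

**High energies.** Assume (H). As in [LS], we remove a term that is even in $\sigma$. By Borel's lemma choose an $\mathcal S$-valued symbol
$$b(E)\sim-\sum_{k\ge0}E^{-k-1}P^kf\qquad(E\to\infty)$$
that vanishes for $E\le1$. Then $f-(P-E)b(E)$ decreases rapidly in $\mathcal S$. By Proposition 4,
$$R(\pm\sigma)f=b(\sigma^2)+e^{\pm i\sigma r}w_\pm,$$
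where $w_\pm$ is Schwartz as $\sigma\to\infty$ with values in $C^\infty(X)$. If instead $f=\vartheta(P)f_0$, put $w_\pm=\vartheta(\sigma^2)e^{\mp i\sigma r}R(\pm\sigma)f_0$.

In both cases Proposition 8 describes $w_\pm$ near $\sigma=0$. Stone's formula reads
$$e^{-itP}f=\sum_{E\le0}e^{-itE}\Pi_Ef+\frac1{\pi i}\int_0^\infty e^{-it\sigma^2}\big(e^{i\sigma r}w_+-e^{-i\sigma r}w_-\big)\sigma\,d\sigma.$$
We put the phg function $\Pi_0f$ into $F$. We split the integral using
$$1=\chi(z)+(1-\chi(z))\eta+(1-\chi(z))(1-\eta).$$
The last piece is compactly supported in $x$ and vanishes near $\sigma=0$. Its integral is Schwartz in $t$, and we put it into $F$ too.

**The inner piece.** Substitute $\sigma=z\rho$ and apply (F3), with values in spaces of phg or conormal functions on $X$. A factor $\sigma^s$ produces the factor $\rho^s(1+\tau)^{-s/2}=(t+r^2)^{-s/2}$. So all terms except (11) contribute to $F$ in the required form.

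In (11), the $L^2$ terms cancel between the two signs. Each logarithmic term leaves
$$q_i^{-1}-\bar q_i^{-1}=\int_0^\infty\sigma^sm(s)\,ds,\qquad m(0)=0.$$
This is $O(|\log\sigma|^{-2})$, so the integral in Stone's formula converges absolutely. Apply (5) with $\alpha=s$. The zero of $m$ cancels the simple pole at $s=0$, so this contribution also has the form (2).

**The outer piece.** Write $(1-\chi(z))\eta w_\pm=W_\pm(\sigma,\zeta,\theta)$, and suppress $\theta$. Let $\mathcal F$ be a Fréchet space of functions of $(\sigma,\theta)$ that are Schwartz at $\sigma=\infty$ and, at $\sigma=0$, either phg with a fixed index set or conormal of a fixed order. The dilations $h\mapsto h(z\,\cdot)$ act smoothly on $\mathcal F$, and each seminorm grows at most polynomially in $z\ge1$.

By (2), it suffices to treat an amplitude $W\in C^\infty([0,\infty)_\zeta;\mathcal F)$ vanishing for $\zeta\ge1$, possibly multiplied by $\sigma^s$. Its integral is
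$$\rho^2\int_1^\infty e^{-i\tau z^2\pm iz}\,W(z\rho,1/z)\,z\,dz.$$
Let $\varkappa\in C_c^\infty((\frac14,1))$ equal $1$ near $\frac12$. For the plus sign, first insert the factor $1-\varkappa(\tau z)$.

For either sign, the derivative of the phase now has size at least $c(1+\tau z)$ on the support of the integrand. Each integration by parts gains $z^{-1}(1+\tau)^{-1}$, and each $\tau$ derivative costs at most $z^2$. So the integral is a Schwartz function of $\tau\in[0,\infty)$ with values in $\rho^2\mathcal F$, now viewed as functions of $(\rho,\theta)$. We put it into $F$.

In the remaining part substitute $z=\xi/\tau$. It becomes
$$e^{i/4\tau}y^2\int e^{-i(\xi-1/2)^2/\tau}\,\varkappa(\xi)\,W(\xi y,\tau/\xi)\,\xi\,d\xi.$$
The amplitude is smooth in $(\xi,\tau)$ with values in $\mathcal F$, viewed as functions of $(y,\theta)$, and it vanishes for $\tau\ge1$. Apply stationary phase and use $y\tau^{1/2}=t^{-1/2}$. The expression equals $t^{-1/2}e^{ir^2/4t}G_W$, where
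$$G_W\in C^\infty([0,\infty)_\tau;\,y\mathcal F),\qquad G_W(y,0)=\tfrac{\sqrt\pi}2e^{-i\pi/4}\,y\,W(y/2,0).\tag{12}$$

A factor $\sigma^s$ equals $\rho^sz^s$ in the first integral and $y^s\xi^s$ in the second. The factors $z^s$ and $\xi^s$ do not affect the argument, and the results are smooth in $s$. This proves (3), assertions 2–4, and the smoothness of $F$ at $\tau=0$.

**The Taylor coefficients of $F$.** We use an observation from [LS, §2]. For fixed $x$, the last term of (3) is $O(t^\infty)$ as $t\to0$, because $y\to\infty$. Hence
$$\partial_\tau^kF(0,\cdot)=(-ir^2)^kP^k\Big(f-\sum_{E<0}\Pi_Ef\Big)\in\mathcal S.\qquad∎$$

## 6. Proof of Theorem 1

### 6.1. Sufficiency

Assume (b). By Theorem 2, $F$ and $G$ are phg. We have
$$\rho=y\tau,\qquad t^{-1/2}=y\tau^{1/2},\qquad\tau=t^{-1}y^{-2}.$$
So $t^{-1/2}G$ is phg in each of the three charts of $M$. Moreover $G$ is smooth at dilF and rapidly decreasing at nf.

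The function $e^{-i/4\tau}F$ is phg in the first chart. For the other two, use Borel's lemma to write $F=F_1+F_2$, where $F_1\in C_c^\infty([0,1)_\tau;\mathcal S)$ and $F_2$ vanishes to infinite order at $\tau=0$.

On $t\ge1$, the function $F_1$ decreases rapidly in $t+r$, with all derivatives. The function $F_2$ is phg on $M$ and vanishes to infinite order at dilF and nf. Multiplication by $e^{-i/4\tau}$ preserves both properties. Dividing (3) by $\omega$ gives (a), with the stated behavior at dilF and nf.

### 6.2. Necessity of (H)

Assume (a). Put $f_1=f-\sum\varphi_n$ and $u_1=e^{-itP}f_1$. On a compact set $K\subset X^\circ$, the function $u_1$ is a symbol in $t$. So $\partial_t^ku_1\in L^1([0,\infty);L^2(K))$ for some $k$. Integrate by parts $k$ times in
$$(P-E)^{-1}f_1=i\int_0^\infty e^{itE}u_1\,dt,\qquad\operatorname{Im}E>0.$$
This shows that $\sup_{\sigma\ge1}\|R(\sigma)f\|_{L^2(K)}<\infty$ for every $f\in\mathcal S$.

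By Banach–Steinhaus, for each $\chi_0$ there is an $m$ such that $\chi_0R(\sigma)\chi_0:H^m\to L^2$ is uniformly bounded for $\sigma\ge1$. So is its adjoint $\chi_0R(-\sigma)\chi_0:L^2\to H^{-m}$. For any smaller cutoff, elliptic regularity converts this into a polynomial $L^2\to L^2$ bound. Taking adjoints again gives (H).

### 6.3. Necessity of the other two conditions

**Lemma 9.** *Let $h(t)$ be of exponential-polyhomogeneous type as $t\to\infty$.*

1. *It is impossible that $|h|\sim c\,t^\beta/\log t$ with $c>0$.*
2. *If $h$ is bounded, then $\lim_{S\to\infty}S^{-1}\int_0^Se^{iEe^s}h(e^s)\,ds=0$ for all but finitely many real $E$.*

*Proof.* Absorb into the amplitudes the terms of the phases that are $O(\log t)$. Each phase is then a finite combination of monomials $t^\alpha\log^kt$ growing faster than $\log t$. Merge the terms with equal phases.

If all amplitudes now decrease rapidly, both claims are clear. Otherwise, keeping the largest terms gives
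$$h=t^\gamma(\log t)^m\Big(\sum_jb_je^{i\Phi_j(t)}+o(1)\Big),\qquad m\in\mathbb N_0,\quad b_j\ne0.$$
The sum is finite and nonempty, and the $\Phi_j$ are distinct real combinations of unbounded monomials.

For any nonzero such combination $\Phi$, the derivative $\frac d{ds}\Phi(e^s)$ is eventually monotone and bounded away from zero. By van der Corput's lemma, $e^{i\Phi(e^s)}$ has mean zero in $s$. So $|\sum b_je^{i\Phi_j}|^2$ has mean $\sum|b_j|^2>0$, and therefore
$$0<\limsup_{t\to\infty}\frac{|h|}{t^\gamma(\log t)^m}<\infty.$$
Since $m\ge0$, this proves the first claim.

If $h$ is bounded, then either $h\to0$ or $\gamma=m=0$. So the limit in the second claim vanishes unless $\Phi_j=-Et$ for some $j$. ∎

*Suppose $L\not\ge0$.* Take an eigenfunction $e$ of $L$ with negative eigenvalue. By sharpness of Hardy's inequality, there is $h\in C_c^\infty(0,\infty)$ such that $h(r/T)e(\theta)$ has negative energy for all large $T$. Infinitely many of these functions have disjoint supports. So $P$ has infinitely many distinct negative eigenvalues $E_n$, with eigenfunctions $\varphi_n$.

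By unique continuation and Baire's theorem, there is a point $x_0$ at which no $\varphi_n$ vanishes. Choose $\epsilon_n>0$ so small that $f=\sum\epsilon_n\varphi_n$ converges absolutely in $\mathcal S$. Then
$$e^{-itP}f(x_0)=\sum_n\epsilon_n\varphi_n(x_0)e^{-itE_n}.$$
This violates Lemma 9(2), so the solution is not of exponential-polyhomogeneous type.

*Suppose $L\ge0$ and $j$ is a logarithmic index.* Take $f=\vartheta(P)\phi_j$, where $\vartheta\in C_c^\infty$ equals $1$ near $0$. Theorem 2 applies without (H). By (9) and (10),
$$W_+(\sigma,0,\theta)=c\,\sigma^{-1/2-\mu_j}\big(q_j^{-1}e_j(\theta)+O(\sigma^{\delta/2})\big),\qquad c\ne0.$$
Moreover $W_+$ is conormally $O(\sigma^{-1-\mu_j})$, smoothly in $\zeta$.

Fix $\theta$ with $e_j(\theta)\ne0$, and follow the curve $r=t^{3/4}$. On it $y=t^{-1/4}$ and $\tau=y^2$. The bound states and $F$ are $O(t^{-\infty})$ there, by assertion 1 of Theorem 2. By (12),
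$$G(y,\tau)-G(y,0)=O(y^{2-\mu_j}),\qquad|G(y,0)|\sim c'\,\frac{y^{1/2-\mu_j}}{|\log y|}.$$
Undoing the multiplication by $\omega$, we find along this curve
$$|e^{-itP}f|\sim c''\,\frac{t^{-(3d+2-2\mu_j)/8}}{\log t},\qquad c''>0.$$
The defining functions $y$ and $\tau$ are powers of $t$ on the curve. So a function of exponential-polyhomogeneous type on $M$ restricts to one of the same type in $t$. By Lemma 9(1), $e^{-itP}f$ is not of that type.

This proves the last assertion of Theorem 1. Together with §6.2, it shows that (a) implies (b). ∎
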